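\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definitions}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\gr}{\mathrm{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clG}[1]{\mathbf{G}(#1)}
\newcommand{\clH}[1]{\mathbf{H}(#1)}
\newcommand{\clB}{\mathbf{B}}
\newcommand{\clT}{\mathbf{T}}
\newcommand{\tu}{\mathtt{u}}
\newcommand{\tv}{\mathtt{v}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\ty}{\mathtt{y}}
\DeclareMathOperator{\Tor}{Tor}
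\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lgt}{length}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Compressed rings between Golod and Gorenstein]
{Compressed local rings of every type\\ between Golod and Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An artinian local ring of embedding dimension $3$ is of class
  $\clG{r}$ if the only nonzero products of elements of positive degree
  in its Tor algebra form a pairing of rank $r$ into a line in degree
  $3$. The Golod rings are those with $r=0$. We prove that every
  compressed such ring of socle degree at least $5$, graded or not and
  of any type $n\ge2$, is of class $\clG{r}$, and for each socle
  polynomial we determine exactly which values of $r$ occur. We also
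  compute the class of the generic ring for all socle degrees. Apart
  from the Gorenstein case and four small exceptions it is $\clG{r}$,
  with $r$ given by a closed formula. These results extend and sharpen a
  theorem of Christensen and Veliche on graded rings of type $2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Among the artinian local rings with given embedding dimension and socle
degrees, those that attain the natural upper bound on the length are
called compressed. Generic artinian algebras are compressed, by work of
Iarrobino \cite{Iar} and of Fr\"oberg and Laksov \cite{FL}, so these are
the rings to study if one wants to know which homological behavior is
typical.

In embedding dimension $3$ that behavior is recorded by a finite amount
of data. Write $R=Q/I$ with $Q$ regular of dimension $3$ and residue
field $\kk$. The algebras $\A=\Tor^Q_*(R,\kk)$ were classified by Weyman
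\cite{Wey} and by Avramov, Kustin, and Miller \cite{AKM}. One family of
classes, $\clG{r}$, interpolates between Golod and Gorenstein rings. For
a ring in this family, $\A$ is a trivial extension of a Poincar\'e
duality algebra of rank $2r+2$, and $r=0$ means that $R$ is Golod.

Christensen and Veliche \cite{CV} report that generic rings of small
type appear to belong to this family. Their main theorem
\cite[Thm.~7.1]{CV} confirms it for compressed rings under three further
hypotheses: $R$ is graded, $R$ has type $2$, and $I$ is an intersection
of two ideals that define compressed Gorenstein rings. For odd socle
degree they express $r$ in terms of the number of generators of $I$. For
even socle degree they bound $r$, and there remains a range of socle
polynomials where the bounds do not decide whether $R$ is Golod.

We remove all three hypotheses, find the exact range of $r$, and find
its generic value. Let $s_1\le\cdots\le s_n=s$ be the socle degrees. For
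this summary assume $n\ge2$ and $5\le s<2s_1$. With
$a_l=s_l-\lfloor s/2\rfloor$ set
\[
  f_0=\sum_{l<n}\binom{a_l+1}{2},\qquad
  f_1=\sum_{l<n}a_l(a_l+2),\qquad
  f_2=\sum_{l<n}\binom{a_l+2}{2}.
\]
Theorems~\ref{thm:main} and \ref{thm:generic} then say the following.
\begin{quote}\itshape
  Every compressed ring with these socle degrees is of class $\clG{r}$.
  \begin{itemize}
  \item[$-$] Let $s$ be odd and set $w=\frac{s+3}{2}-f_0$. If $w\le0$,
    then $r=0$. Otherwise the values of $r$ that occur are
    $w,\dots,2w-1$, and the generic value is $w$.
  \item[$-$] Let $s$ be even. The values of $r$ that occur are the
    integers from $\max\{0,s+3-3f_2\}$ to $\max\{0,s+1-f_0\}$. The
    generic value is $\max\{0,s+3-f_1\}$, unless $f_0=1$, in which case
    it is $s-1$.
  \end{itemize}
\end{quote}
The full statements hold in every characteristic. They cover all
compressed rings with $s\ge3$, including those with $s=2s_1$, and all
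generic rings with $s\ge2$. We do not classify the nongeneric rings with
$s=2$. For even $s$ we also do not list which numbers of generators can
accompany a given $r$.

For $n=2$ the generic values were predicted in \cite[8.5]{CV}. They are
derived there by assuming that a generic ideal has the fewest generators
that its Hilbert function allows and, for even $s$, from a further
genericity heuristic. The closest results in higher type are due to
VandeBogert, who studies the socle polynomials $c\chi^{t}+\chi^{2t-1}$ in
\cite{V2} and realizes the range $t\le r\le 2t-1$ for $c=1$ in
\cite{V1}. His method is the trimming of Gorenstein ideals from
\cite{CVW}; see also Ferraro and Hardesty \cite{FH}. Kustin, \c{S}ega,
and Vraciu \cite{KSV} study the Poincar\'e series of compressed rings of
odd socle degree in any embedding dimension. Restrictions on $r$ in
terms of the number of generators, for rings that need not be
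compressed, are proved by Guerrieri, Ni, and Weyman
\cite[Sect.~6.2]{GNW}.
\[
  \ast\ \ \ast\ \ \ast
\]
Section~\ref{sec:1} fixes notation and compares a compressed ring with
its associated graded ring. In Section~\ref{sec:2} we compute products
in $\A$ from the Buchsbaum--Eisenbud matrix of a Gorenstein ideal that
contains $I$. The idea of mapping $\A$ to the Tor algebra of a
Gorenstein quotient comes from \cite[Prop.~6.9]{CV}, and Limbu and
Vraciu \cite[Sect.~6]{LV} use such quotients and their matrices to study
Golodness of products of ideals. The bounds on $r$ are proved in
Section~\ref{sec:3}. Section~\ref{sec:4} builds the rings that attain
all the values, starting from a polygon in the projective plane. The
main theorem is assembled in Section~\ref{sec:5}, and
Section~\ref{sec:6} treats generic rings.

\section{Compressed local rings}
\label{sec:1}

\noindent
Throughout, $(Q,\qq,\kk)$ is a regular local ring of dimension $3$, and
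$R=Q/I$ is an artinian ring with $I\subseteq\qq^2$ and maximal ideal
$\mm$. Set $h(i)=\binom{i+2}{2}$ for $i\ge0$ and $h(i)=0$ for $i<0$.

\begin{dfn}
  The \emph{socle polynomial} of $R$ is
  \[
    \sum_i\rank_\kk\Bigl(\frac{\mm^i\cap\Soc R}{\mm^{i+1}\cap\Soc R}\Bigr)\chi^i
    =\chi^{s_1}+\cdots+\chi^{s_n},\qquad s_1\le\cdots\le s_n=s.
  \]
  The $s_l$ are the \emph{socle degrees}, and $n$ is the \emph{type}.
  As in \cite[Def.~2.5]{KSV}, the ring is \emph{compressed} if its
  Hilbert function is
  $h_R(i)=\min\{h(i),\sum_l h(s_l-i)\}$.
\end{dfn}

\begin{ipg}\label{classes}
  Set $\A=\Tor^Q_*(R,\kk)$. It is the Koszul homology algebra of $R$, so
  $\A_3\cong\Soc R$. Put
  \begin{gather*}
    m=\rank\A_1,\qquad p=\rank(\A_1\A_1),\qquad q=\rank(\A_1\A_2),\\
    r=\rank\bigl(\A_2\to\Hom_\kk(\A_1,\A_3)\bigr).
  \end{gather*}
  By \cite[Thm.~2.1]{AKM}, a ring that is not a complete intersection
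  belongs to one of the classes below; see also \cite[1.3]{Avr}.
  \[
    \begin{array}{c|cccc}
      \text{class}&\clT&\clB&\clG{r},\ r\ge2&\clH{p,q}\\ \hline
      (p,q,r)&(3,0,0)&(1,1,2)&(0,1,r)&(p,q,q)
    \end{array}
  \]
  We write $\clG{1}$ for $\clH{0,1}$ and $\clG{0}$ for $\clH{0,0}$, which
  is the class of Golod rings. Thus $R$ is of class $\clG{r}$ if and
  only if $p=0$ and $q\le1$. We need two results of Avramov.
  \begin{enumerate}
  \item[(a)] If $K\subseteq\qq^2$ is an ideal such that $Q/K$ has depth
    $0$ and is not Gorenstein, then the invariants of $Q/K$ satisfy
    $r\le m-2$; see \cite[Thm.~3.1]{Avr}.
  \item[(b)] If $m=4$, then $R$ is of class $\clH{3,2}$ for $n=2$ and of
    class $\clT$ for $n=3$; see \cite[3.4.2]{Avr}.
  \end{enumerate}
\end{ipg}

\begin{stp}\label{stp:1}
  Fix integers $s_1\le\cdots\le s_n=s$ with $n\ge2$, $s\ge2$, and
  $s_1\ge\lfloor s/2\rfloor$. Set
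  \[
    t=\lfloor s/2\rfloor+1,\qquad a_l=s_l-t+1,\qquad
    \eps=\#\{\,l\mid a_l=0\,\}.
  \]
  Define $f_0,f_1,f_2$ by the formulas in the introduction, and set
  \[
    w=h(t)-\sum_{l=1}^n h(s_l-t)=
    \begin{cases}
      t+1-f_0&\text{if $s=2t-1$ is odd,}\\
      2t+1-f_0&\text{if $s=2t-2$ is even.}
    \end{cases}
  \]
  From now on a \emph{compressed ring} is one with these socle degrees.
\end{stp}

\begin{ipg}\label{golod}
  For $i<t$ one has $h(s-i)\ge h(i)$, so a compressed ring has
  $I\subseteq\qq^t$. Its socle then lies in $\mm^{t-1}$, so the condition
  on $s_1$ in \ref{stp:1} excludes no ring.

  A ring of socle degree $s$ with $I\subseteq\qq^{t+1}$ is Golod by a
  result of L\"ofwall \cite[Thm.~2.4]{Lof}; see \cite[1.2]{CV}. In
  particular, compressed rings with $w\le0$ are Golod. If $w\ge1$, then
  \begin{equation}\label{eq:hf}
    h_R(i)=\sum_l h(s_l-i)\quad\text{for } i\ge t.
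  \end{equation}
\end{ipg}

\begin{ipg}\label{modules}
  Let $S=\kk[x_1,x_2,x_3]$ with $\nn=(x_1,x_2,x_3)$, and let
  $D=\bigoplus_j D_j$ with $D_j=\Hom_\kk(S_j,\kk)$ be its graded dual.
  Matlis duals are denoted $(-)^\vee$. Let $E_l^+$ be the $S$-module
  $D_0\oplus\cdots\oplus D_{a_l}$, with $D_j$ placed in degree $s_l-j$.
  Set $E_l=(E_l^+)_{\ge t}$ and
  \[
    E=\bigoplus_{l<n}E_l\ \subseteq\ E^+=\bigoplus_{l<n}E_l^+.
  \]
  Up to a shift, $E_l$ is $(S/\nn^{a_l})^\vee$. Dualizing the resolution
  of $S/\nn^{a_l}$ shows that $\Tor_i^S(E_l,\kk)$ is concentrated in
  degree $t+i$ for $i\le2$. It also shows that the Betti numbers of $E$
  satisfy $\beta_0(E)=f_0$ and $\beta_1(E)=f_1$.
\end{ipg}

Let $R^\gr$ be the associated graded ring of $R$, and let $\A^\gr$ be its
bigraded Tor algebra. Compare the next result with \cite{Iar} and
\cite[Sect.~4]{KSV}.

\begin{prp}\label{prp:gr}
  Assume $w\ge1$. The ring $R$ is compressed if and only if $R^\gr$ is.
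  In that case $\A^\gr_1$ is concentrated in degrees $t$ and $t+1$, the
  space $\A^\gr_2$ is concentrated in degrees $t+1$ and $t+2$, and $\A$
  has a multiplicative descending filtration with associated graded
  algebra $\A^\gr$.
\end{prp}

\begin{proof}
  Let $R$ be compressed, and choose a basis of $\Soc R$ adapted to the
  powers of $\mm$. The $l$th coordinate function vanishes on
  $\mm^{s_l+1}\cap\Soc R$, so it extends to an element $F_l$ of $R^\vee$
  that vanishes on $\mm^{s_l+1}$. The $F_l$ generate $R^\vee$, and
  $\qq^{a_l}F_l$ vanishes on $\mm^t$. Hence $(\mm^t)^\vee$ is a quotient
  of $\bigoplus_l Q/\qq^{a_l}$, and by \eqref{eq:hf} these modules have
  the same length. So $\mm^t\cong\bigoplus_l(Q/\qq^{a_l})^\vee$. The
  submodule $\qq^i(Q/\qq^a)^\vee$ is the annihilator of
  $\qq^{a-i}/\qq^a$, so passing to associated graded modules gives
  \[
    (R^\gr)_{\ge t}\cong E_1\oplus\cdots\oplus E_n.
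  \]
  If instead $R^\gr$ is compressed, then the same argument applied to
  $R^\gr$ gives this isomorphism.

  In both cases there is an exact sequence
  $0\to\bigoplus_l E_l\to R^\gr\to S/\nn^t\to0$. With \ref{modules} it
  yields the claims about degrees, and it shows that $\A_3^\gr$ lives in
  degrees at least $t+2$. Filter the Koszul complex $\mathrm{K}$ of $R$
  by $\mathcal F^j\mathrm{K}_i=\mm^{j-i}\mathrm{K}_i$. The resulting
  spectral sequence of algebras starts from $\A^\gr$ and converges to
  $\A$. Its differentials lower the homological degree by $1$ and raise
  the internal degree, so they all vanish. This gives the filtration on
  $\A$. In homological degree $3$ it shows that $R$ and $R^\gr$ have the
  same socle polynomial. As they also have the same Hilbert function,
  both are compressed.
\end{proof}

\section{Products in a Gorenstein quotient}
\label{sec:2}

\begin{ipg}\label{BE}
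  Let $J\subset S$ be a homogeneous $\nn$-primary ideal with $S/J$
  Gorenstein of socle degree $s$. By Buchsbaum and Eisenbud
  \cite[Thm.~2.1]{BE}, the minimal free resolution of $S/J$ has the form
  \[
    0\longrightarrow S(-s-3)\xrightarrow{\ g^*\ }G^*
    \xrightarrow{\ T\ }G\xrightarrow{\ g\ }S .
  \]
  Here $G$ has a basis $e_1,\dots,e_\mu$ of degrees $d_1,\dots,d_\mu$,
  the number $\mu$ is odd, and the dual basis element $e_i^*$ has degree
  $s+3-d_i$. The matrix $T$ is alternating with entries in $\nn$. Up to
  units, the $g_i=g(e_i)$ are its submaximal Pfaffians. Conversely, a
  homogeneous alternating matrix of odd size with entries in $\nn$ gives
  such a resolution if its submaximal Pfaffians have no common zero in
  $\mathbb P^2$ over the algebraic closure of $\kk$.

  Set $V=G\otimes\kk$. The product
  $\Tor_1\times\Tor_2\to\Tor_3$ in $\Tor^S_*(S/J,\kk)$ is the canonical
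  pairing $V\times V^*\to\kk$; see \cite[Thm.~4.1]{BE}. All of this holds
  for every homogeneous basis of $G$.
\end{ipg}

\begin{con}\label{con:theta}
  Let $I\subset J$ be a homogeneous $\nn$-primary ideal, and set $R=S/I$
  and $N=J/I$. Choose the basis of $G$ such that $b$ of its elements,
  called \emph{marked}, map to a minimal generating set of $N$ and the
  others map to $0$ in $N$. Let $\Omega$ be the module of relations on
  these generators of $N$, so $\Tor^S_1(N,\kk)=\Omega/\nn\Omega$. The
  surjection $J\to N$ induces a map
  \[
    \theta\colon V^*=\Tor^S_1(J,\kk)\longrightarrow\Omega/\nn\Omega .
  \]
  It sends $e_j^*$ to the class of the \emph{marked part} of column $j$
  of $T$, that is, the part in the marked rows. Let $U\subseteq V^*$ be
  spanned by the marked $e_j^*$, and set $\rho=\rank(\theta|_U)$.

  Let $\psi\colon\A\to\Tor_*^S(S/J,\kk)$ be the morphism of algebras
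  induced by $R\to S/J$, and let $r_J$ be the rank of the bilinear form
  $\psi_3(\mathsf{ef})$ on $\A_1\times\A_2$. One has $r_J\le r$, with
  equality if $\psi_3$ is injective on $\A_1\A_2$.
\end{con}

\begin{lem}\label{lem:rank}
  The unmarked $e_i$ span $\psi_1(\A_1)$, and $\psi_2(\A_2)=\Ker\theta$.
  Moreover,
  \[
    r_J=\rank(\Ker\theta)-b+\rho\qquad\text{and}\qquad
    m-r_J=\beta_1(N)-\rho .
  \]
\end{lem}

\begin{proof}
  The sequence $0\to I\to J\to N\to0$ induces an exact sequence
  \begin{equation}\label{eq:les}
    \Tor_2^S(N,\kk)\to\A_2\xrightarrow{\psi_2}V^*\xrightarrow{\theta}
    \Tor_1^S(N,\kk)\to\A_1\xrightarrow{\psi_1}V\to N\otimes\kk\to0 .
  \end{equation}
  This gives both images and the equality
  $m=\rank(\Ker\theta)-b+\beta_1(N)$. By \ref{BE}, the number $r_J$ is
  the rank of the canonical pairing on $\psi_1(\A_1)\times\Ker\theta$.
  The annihilator of $\psi_1(\A_1)$ in $V^*$ is $U$, and
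  $U\cap\Ker\theta$ has rank $b-\rho$. Both formulas follow.
\end{proof}

A \emph{linear relation} on a subspace $L\subseteq S_d$ is an element of
the kernel of the multiplication map $S_1\otimes L\to S_{d+1}$.

\begin{lem}\label{lem:linear}
  Let $d$ be the initial degree of $J$, and assume $2d\le s+1$. For every
  subspace $0\ne L\subseteq J_d$, the space of linear relations on $L$
  has rank less than $\rank L$.
\end{lem}

\begin{proof}
  Let $\sigma$ be the rank of the space of linear relations. These
  relations have the least possible degree, so a basis for them is the
  image under $T$ of a basis for a free summand $G'$ of $G^*$, generated
  in degree $d+1$. The module $G^*$ also has a basis element of degree
  $s+3-d>d+1$, so $G'\ne G^*$. The kernel of $T$ is generated by $g^*$,
  whose coordinates in any basis are nonzero. Hence $T$ is injective on
  $G'$. It embeds $G'\cong S^\sigma$ in the kernel of
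  $S\otimes L\to S$, which has rank $\rank L-1$.
\end{proof}

\section{Bounds on the parameters of multiplication}
\label{sec:3}

\begin{stp}\label{stp:2}
  Adopt \ref{stp:1} with $w\ge1$, and let $R=S/I$ be a graded compressed
  ring. Write $\A_{i\,j}$ for the component of $\A_i$ of internal degree
  $j$. Then $\A_{1\,t}=I_t$ has rank $w$, and $\A_{2\,t+1}$ is the space
  of linear relations on $I_t$. Set $\beta=\rank\A_{2\,t+1}$.

  The inverse system $I^\perp\subset D$ is minimally generated by
  elements $F_l\in D_{s_l}$, where $F_n$ can be any nonzero element of
  $(I^\perp)_s$. Apply Construction~\ref{con:theta} to $J=\ann F_n$. The
  map $\psi_3$ is given by $F_n$ on $\A_{3\,s+3}\cong R_s$, and it is zero
  in other degrees.

  By \eqref{eq:hf} the map $\bigoplus_l S_{s_l-i}\to(I^\perp)_i$ defined
  by the $F_l$ is bijective for $i\ge t$. As $N^\vee=I^\perp/SF_n$, it
  follows that
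  \[
    N_{\ge t}\cong E\qquad\text{and}\qquad J_i=0\ \text{ for } i\le s-t .
  \]
  Note that $s-t$ is $t-1$ for odd $s$ and $t-2$ for even $s$.
\end{stp}

\begin{prp}\label{prp:odd}
  Let $s$ be odd. One has $\eps=0$, the space $\A_1\A_2=\A_{3\,s+3}$ has
  rank $1$, and
  \[
    r=w+\beta=m-f_1\qquad\text{with}\qquad 0\le\beta\le w-1 .
  \]
  The ring is of class $\clG{r}$, unless $s=3$ and $r=2$. In that case
  the socle polynomial is $\chi^2+\chi^3$ and the class is $\clB$.
\end{prp}

\begin{proof}
  As $J_{t-1}=0$, the module $SF_n$ contains $D_{t-1}$, so $\eps=0$ and
  $N\cong E$. Lemma~\ref{lem:linear} gives $\beta\le w-1$. All generators
  of $J$ have degree at least $t$ and all relations have degree at least
  $t+1$, so by \ref{BE} every $d_i$ is $t$ or $t+1$. Exactly
  $h(t)-h(t-1)=t+1$ of them equal $t$. The corresponding $e_i^*$ have
  degree $t+2$, so by \ref{modules} they lie in $\Ker\theta$, and they
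  include the marked ones. Thus $\rho=0$. By \eqref{eq:les} and
  \ref{modules}, the part of $\Ker\theta$ in degree $t+1$ is isomorphic
  to $\A_{2\,t+1}$. Lemma~\ref{lem:rank} now yields
  \[
    r_J=t+1+\beta-f_0=w+\beta=m-f_1 .
  \]

  If $s_{n-1}=s$, then $f_0\ge\binom{t+1}{2}\ge t+1$, contrary to
  $w\ge1$. So $\A_{3\,s+3}$ has rank $1$, and it lies in $\A_1\A_2$ as
  $r_J>0$. The only other possible component of $\A_1\A_2$ is
  $\A_{1\,t}\A_{2\,t+1}\subseteq\A_{3\,s+2}$. Suppose it is nonzero. Then
  $s_{n-1}=s-1$ and $w>\beta\ge1$, so $\binom{t}{2}\le f_0\le t-1$. This
  forces $t=n=w=2$ and $r\ge r_J=3$. By \ref{classes} the class is then
  $\clG{r}$, so $q=1$, a contradiction. Hence $\A_1\A_2=\A_{3\,s+3}$ and
  $r=r_J$.

  Products in $\A_1\A_1$ have degree at least $2t$, so $p=0$ for $t\ge3$
  by Proposition~\ref{prp:gr}. For $t=2$ one has
  $\A_1\A_1=\A_{1\,2}\A_{1\,2}$ and $w\le2$. If $w=1$, then $p=0$. If
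  $w=2$ and $\beta=1$, then $r=3$ and the class is $\clG{3}$. If $w=2$
  and $\beta=0$, then there are no relations of degree less than $4$.
  The Koszul relation on the two quadrics is then minimal, so
  $(p,q,r)=(1,1,2)$.
\end{proof}

We turn to even $s$, and start with the case where $S/J$ is compressed.

\begin{lem}\label{lem:even}
  Let $s$ be even and assume $J_{t-1}=0$. One has $\rho\ne1$ and
  \[
    \beta=2t+1-\rank\theta,\qquad r_J=\beta-f_0+\rho,\qquad
    m=\beta+f_1-f_0 .
  \]
\end{lem}

\begin{proof}
  Here $N\cong E$. By \ref{BE} all $d_i$ equal $t$, so
  $\mu=h(t)-h(t-2)=2t+1$. By \eqref{eq:les} and \ref{modules} one has
  $\Ker\theta\cong\A_{2\,t+1}$, and the formulas follow from
  Lemma~\ref{lem:rank}. As $\Omega/\nn\Omega=\Omega_{t+1}$, the number
  $\rho$ is the rank of the $\kk$-span of the columns of an alternating
  matrix. If entry $(i,j)$ of that matrix is nonzero, then columns $i$
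  and $j$ are linearly independent. Hence $\rho\ne1$.
\end{proof}

For even $s\ge4$ one has $2t>t+2$ and $2t+1=s+3$, so
Proposition~\ref{prp:gr} gives
\begin{equation}\label{eq:even}
  p=0,\qquad \A_1\A_2=\A_{1\,t}\A_{2\,t+1}\subseteq\A_{3\,s+3},\qquad
  r_J\le r\le\beta .
\end{equation}
In particular, $s_{n-1}<s$ implies $q\le1$ and $r=r_J$.

\begin{prp}\label{prp:even}
  For even $s\ge4$ one has $s+3-3f_2\le r\le\max\{0,w-2\}$.
\end{prp}

\begin{proof}
  As $N$ vanishes in degrees below $t-1$, the module $M=N^\vee$ is a
  quotient of $\bigoplus_{l<n}S/\nn^{a_l+1}$. Let $\mathrm H_i$ be the
  Koszul homology of $M$ with respect to $x_1,x_2$. One has
  \begin{gather*}
    \lgt\mathrm H_0\le\sum_{l<n}(a_l+1)=f_2-f_0,\\
    \lgt\mathrm H_2\le\lgt(0:_Mx_1)=\lgt(M/x_1M)\le f_2 ,
  \end{gather*}
  and $\lgt\mathrm H_1=\lgt\mathrm H_0+\lgt\mathrm H_2$. By self-duality
  of the Koszul complex and the exact sequence for adjoining $x_3$,
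  \[
    \beta_1(N)=\beta_2(M)\le\lgt\mathrm H_2+\lgt\mathrm H_1\le3f_2-f_0 .
  \]
  Lemma~\ref{lem:rank} now gives
  $r\ge m-\beta_1(N)\ge w+f_0-3f_2=s+3-3f_2$.

  For the upper bound assume $r>0$, and let $K$ be the ideal generated
  by $I_t$. As in \cite[Lem.~6.13]{CV}, the morphism
  $\Tor^S_*(S/K,\kk)\to\A$ is bijective in bidegrees $(1,t)$ and
  $(2,t+1)$. By \eqref{eq:even}, the invariant $r$ of $S/K$ is therefore
  at least that of $R$, and the socle of $S/K$ has nonzero image in $R$.
  If $S/K$ were Gorenstein, then $K=I$ would follow, contrary to
  $n\ge2$. So \ref{classes}(a) gives $r\le w-2$.
\end{proof}

Socle elements of degree $s/2$ lower the upper bound.

\begin{lem}\label{lem:eps}
  Let $s\ge4$ be even and $\eps\ge1$. One has $r_J\le w-2\eps-1$. If
  $f_0\ge1$, then equality can only hold for $r_J=0$.
\end{lem}

\begin{proof}
  Let $\Sigma\subseteq S_{t-1}$ be the socle of $R$ in degree $t-1$; it
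  has rank $\eps$. The ring $S/J$ has no socle in that degree, so
  $\Sigma\subseteq J$ and $J$ has initial degree $t-1$. By
  Lemma~\ref{lem:linear} the subspace $S_1\Sigma$ of $I_t$ has rank at
  least $3\eps-(\eps-1)$. It lies in $\nn J$, so $\psi_1$ kills it. With
  \eqref{eq:even} this proves the inequality.

  Suppose that equality holds with $r_J\ge1$ and $f_0\ge1$. The linear
  relations on $\Sigma$ then have rank $\eps-1$. A complement $L$ of
  $S_1\Sigma$ in $I_t$ has rank $r_J$, and no nonzero element of $L$ is
  orthogonal to $\psi_2(\A_{2\,t+1})$. Lift bases of $\Sigma$ and $L$ to
  bases of the two factors of a free summand $G_\Sigma\oplus G_L$ of $G$.
  Every linear relation on $I_t$ lifts to an element $T\phi$ of
  $G_\Sigma\oplus G_L$, and the class of $\phi$ in $V^*$ is the image of
  the relation under $\psi_2$. Hence there are elements
  $\eta_1,\dots,\eta_{\eps-1}$ of degree $t$ and
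  $\phi_1,\dots,\phi_{r_J}$ of degree $t+1$ that form part of a basis of
  $G^*$ and satisfy
  \[
    T\eta_i\in G_\Sigma\qquad\text{and}\qquad
    T\phi_j\in G_\Sigma\oplus G_L ,
  \]
  such that the $\phi_j$ restrict to a basis of $G_L^*$. For degree
  reasons the $\eta_i$ vanish on $G_\Sigma\oplus G_L$, and the $\phi_j$
  vanish on $G_\Sigma$. So there is a graded decomposition
  \[
    G=G_\Sigma\oplus G_L\oplus G_Y\oplus G_O
  \]
  in which the $\phi_j$ and the $\eta_i$ are the coordinate functions of
  $G_L$ and $G_Y$, respectively. The module $G_Y$ is generated in degree
  $t+1$, and $J_t/I_t$ has rank $f_0\ge1$, so $G_O\ne0$.

  Delete from $T$ the $\eps$ rows and columns that belong to $G_\Sigma$.
  What remains is block diagonal, $T'=T_L\oplus0\oplus T_O$, with a zero
  block of size $\eps-1$. As $\mu$ is odd, the sizes of $T_L$ and $T_O$
  have the same parity. Restoring one row and one column lowers the
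  corank by at most $1$.

  If both sizes are odd, then $T'$ has corank at least $\eps+1$. After
  restoring all but one of the deleted indices the matrix is still
  singular, so some $g_i$ is zero. If both sizes are even, then the
  Pfaffians of $T_L$ and $T_O$ are homogeneous elements of $\nn$, so they
  have a common zero in $\mathbb P^2$. At that point $T'$ has corank at
  least $\eps+3$, so $T$ has corank at least $3$ and all the $g_i$
  vanish. Both conclusions contradict \ref{BE}.
\end{proof}

The last result of this section removes the grading.

\begin{prp}\label{prp:local}
  Let $R$ be a compressed local ring with $w\ge1$ and $s\ge3$. The rings
  $R$ and $R^\gr$ have the same invariants $m$, $p$, $q$, and $r$.
\end{prp}

\begin{proof}
  Use the filtration $\mathcal F$ from Proposition~\ref{prp:gr}; it shows
  that $m$ is the same. One has $\A_1\A_1\subseteq\mathcal F^{2t}\A_2$
  and $\mathcal F^{2t+1}\A_2=0$, so the product on $\A_1\times\A_1$ is
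  isomorphic to the one in $\A^\gr$. For even $s$ the same goes for
  $\A_1\times\A_2$, as $\A_1\A_2\subseteq\mathcal F^{2t+1}\A_3$ and
  $\mathcal F^{2t+2}\A_3=0$.

  For odd $s$, Proposition~\ref{prp:odd} gives
  $\A^\gr_{1\,t}\A^\gr_{2\,t+1}=0$, so $\A_1\A_2$ lies in the line
  $\mathcal F^{2t+2}\A_3$. In bases adapted to the filtration, the
  product has a matrix
  $\left(\begin{smallmatrix}*&M\\M'&0\end{smallmatrix}\right)$ whose block
  $*$ has size $w\times\beta$. Replacing $*$ by $0$ gives the matrix for
  $\A^\gr$, which has rank $w+\beta$. So $M$ has rank $w$ and $M'$ has
  rank $\beta$, and the rank is $w+\beta$ whatever the block $*$ is.
\end{proof}

\section{Rings built from polygons}
\label{sec:4}

\noindent
In this section $\kk$ is infinite. We adopt \ref{stp:1} with $w\ge1$,
and with $\eps=0$ if $s$ is odd.

\begin{ipg}\label{points}
  For $P\in\kk^3$ let $P^{[j]}\in D_j$ be evaluation at $P$. A linear
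  form $\ell$ acts by $\ell P^{[j]}=\ell(P)P^{[j-1]}$. The elements
  $P^{[j]}$ span $D_j$, so for $c$ general points they span a space of
  rank $\min\{c,h(j)\}$. We use two kinds of submodules $N$ of $E^+$. In
  both, every generator is formed from its own general point.
  \begin{enumerate}
  \item[(I)] $N=\kk^\eps\oplus E$. If $a_l=0$, then $E_l^+\cong\kk$ is
    generated by one element $P^{[0]}$ of degree $t-1$. If $a_l\ge1$,
    then $E_l$ is generated by $h(a_l-1)$ elements $P^{[a_l-1]}$ of
    degree $t$.
  \item[(II)] For even $s$ and $f_0+\eps\le\delta\le f_2$, write
    $\delta=\sum_{l<n}\delta_l$ with
    $\max\{1,h(a_l-1)\}\le\delta_l\le h(a_l)$. Let $N$ be generated by
    $\delta_l$ elements $P^{[a_l]}$ from each $E_l^+$. They all have
    degree $t-1$.
  \end{enumerate}
  In both cases the listed generators are minimal, $N_{\ge t}=E$, and
  $\Soc N=\Soc E^+$. In case (II), the equality $N_{\ge t}=E$ follows on
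  multiplying the generators by a linear form that vanishes at none of
  the points.
\end{ipg}

\begin{lem}\label{lem:ring}
  Let $N$ be as in \ref{points} and $J$ as in \ref{BE}. Let $I$ be the
  kernel of a graded surjection $J\to N$ that is bijective in degrees
  below $t$. Then $R=S/I$ is compressed, and $R$ and $J$ fit
  Setup~\ref{stp:2}.
\end{lem}

\begin{proof}
  Consider $0\to N\to R\to S/J\to0$. As $R_{s+1}=0$, the socle of $S/J$
  lifts to the socle of $R$, so $R$ has socle degrees $s_1,\dots,s_n$.
  One has $h_R(i)=h(i)$ for $i<t$. Since $J_i=0$ for $i\le s-t$,
  Gorenstein duality gives $h_{S/J}(i)=h(s-i)$ for $i\ge t$. Hence
  \eqref{eq:hf} holds.
\end{proof}

Alternating matrices supported on an odd cycle are known from the
description of monomial Gorenstein ideals of codimension $3$; see
\cite{BH}. We choose the entries so that the ideal maps onto $N$.

\begin{con}\label{con:word}
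  Fix a module $N$ of kind (I) or (II). Consider a cyclic word of odd
  length $\mu\ge3$ in the letters
  \[
    \tu,\ \tv,\ \tx,\ \ty\qquad\text{of degrees}\qquad
    t-1,\ t,\ t,\ t+1 .
  \]
  Let $d_i$ be the degree of the letter in position $i\in\mathbb Z/\mu$.
  We require:
  \begin{enumerate}
  \item The letters $\tu$ and $\tv$, which we call marked, correspond
    bijectively to the generators of $N$ of degrees $t-1$ and $t$,
    respectively.
  \item The numbers $c_i=s+3-d_i-d_{i+1}$ are positive.
  \item If there are $\delta$ letters $\tu$ and $\nu$ letters $\ty$, then
    the number of letters of degree $t$ is $t+1$ for odd $s$ and
    $2t+1-3\delta+\nu$ for even $s$.
  \end{enumerate}
  Condition (3) amounts to $2\sum d_i=(\mu-1)(s+3)$.

  Choose general points $P_1,\dots,P_\mu$, and form the generator of $N$
  in a marked position $i$ from the point $P_i$. Let $\ell_i$ be an
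  equation of the line through $P_i$ and $P_{i+1}$. No three of these
  lines are concurrent. Indeed, this is an open condition, and it holds
  for the polygon cut out by $\mu$ general lines. Let $T$ be the
  alternating matrix with $T_{i\,i+1}=-T_{i+1\,i}=\ell_i^{c_i}$ and all
  other entries zero.
\end{con}

\begin{lem}\label{lem:word}
  The submaximal Pfaffians of $T$ generate an ideal $J$ as in \ref{BE}.
  Sending each marked $e_i$ to its generator of $N$ and the other $e_i$
  to $0$ defines a surjection $J\to N$ as in Lemma~\ref{lem:ring}. In the
  resulting compressed ring, the part of $\Ker\theta$ in degree $t+1$ is
  spanned by those $e_j^*$ of that degree for which position $j$ is not
  adjacent to a letter $\tv$. In particular:
  \begin{enumerate}
  \item[(a)] For odd $s$, the number of letters $\ty$ not adjacent to a
    $\tv$ is $\beta$.
  \item[(b)] For even $s\ge4$, the number of letters $\tx$ not adjacent
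    to a $\tv$ is $r_J$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Deleting vertex $i$ from the cycle leaves a path with a unique perfect
  matching. Up to sign, $g_i$ is the product of the entries on the edges
  of that matching, and by (3) it has degree $d_i$. At any point of
  $\mathbb P^2$ at most two of the $\ell_i$ vanish. Removing two edges
  from the cycle leaves two paths, exactly one of which has an odd number
  of vertices. If $i$ is an end of that path, then $g_i$ involves
  neither removed edge. So the $g_i$ have no common zero, and \ref{BE}
  applies.

  For a marked position $i$, the forms $\ell_{i-1}$ and $\ell_i$ vanish
  at $P_i$, so $\ell_{i-1}e_i$ and $\ell_ie_i$ belong to $\Omega$. The
  marked part of every column therefore lies in $\Omega$, and the map
  $J=\operatorname{Coker}T\to N$ is well defined. By (1) it is surjective
  and bijective in degrees below $t$.

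  Let $e_j^*$ have degree $t+1$. A neighbor $\tu$ of $j$ contributes to
  the marked part of column $j$ a term $\pm\ell^2e_i$, which lies in
  $\nn\Omega$. A neighbor $\tv$ contributes a term $\pm\ell e_i$. Letters
  $\tv$ occur only for modules of kind (I), and then
  $(\Omega/\nn\Omega)_{t+1}$ is the space of linear relations on the
  generators of $E$. In that space the $2f_0$ elements $\ell_{i-1}e_i$
  and $\ell_ie_i$, with $i$ the position of a $\tv$, are linearly
  independent, and each of them occurs in only one column. This proves
  the claim about $\Ker\theta$.

  For odd $s$, this part of $\Ker\theta$ is isomorphic to $\A_{2\,t+1}$,
  which gives (a). For even $s$, the $e_i$ in the positions of the
  letters $\tx$ span $\psi_1(\A_{1\,t})$, so (b) follows from
  \eqref{eq:even} and Lemma~\ref{lem:rank}.
\end{proof}

To reach the generic value of $r$ we deform one of these matrices.

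\begin{prp}\label{prp:deform}
  Let $s$ be even, $\eps=0$, and $\min\{2,w\}\le c\le w$. There is a
  graded compressed ring with $J_{t-1}=0$ such that
  \[
    \rho=\begin{cases}f_0&\text{if } f_0\ge2,\\ 0&\text{if } f_0=1,\end{cases}
    \qquad\text{and}\qquad\rank\theta=\min\{f_1,\rho+c\}.
  \]
  If $s\ge4$, then this ring has $r=w-\min\{c,f_1-\rho\}$.
\end{prp}

\begin{proof}
  Start from the matrix of the word $\tv^{f_0}\tx^w$ with $N=E$. By
  Lemma~\ref{lem:word} it has the asserted value of $\rho$. Choose $c$
  positions of letters $\tx$, including those adjacent to a $\tv$.
  Replace the marked parts of these $c$ columns by arbitrary elements of
  $\Omega_{t+1}$, and change the corresponding rows to keep the matrix
  alternating. This gives an affine space
  $(\Omega_{t+1})^c$ of matrices. For each of them the cokernel maps onto
  $E$, and $\rho$ is unchanged.

  The Pfaffians having no common zero is an open condition, and it holds
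  for the starting matrix. As $\Omega_{t+1}$ has rank $f_1$, the equality
  $\rank\theta=\min\{f_1,\rho+c\}$ is also a nonempty open condition.
  Choose a matrix that satisfies both and apply Lemma~\ref{lem:ring}.

  Lemma~\ref{lem:even} gives $r_J=w-\min\{c,f_1-\rho\}$. Let $s\ge4$. If
  $f_0\ge2$, then $r_J=\beta$, and if $f_0=1$, then $s_{n-1}=t<s$. In
  both cases $r=r_J$ by \eqref{eq:even}.
\end{proof}

\section{The main theorem}
\label{sec:5}

\begin{thm}\label{thm:main}
  Let $R$ be a compressed artinian local ring of embedding dimension $3$
  with socle degrees $s_1\le\cdots\le s_n=s$, where $n\ge2$ and $s\ge3$.
  Use the notation from Setup~\ref{stp:1}. If $w\le0$, then $R$ is Golod.
  If $w\ge1$, then the following assertions hold.
  \begin{enumerate}
  \item[(a)] If $s$ is odd, then $\eps=0$, $r=m-f_1$, and
    $w\le r\le2w-1$.
  \item[(b)] If $s$ is even, then $w\ge2\eps+1$ and
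    \[
      \max\{0,s+3-3f_2\}\le r\le
      \begin{cases}
        \max\{0,w-2\eps-2\}&\text{if } f_0\ge1,\\
        w-2\eps-1&\text{if } f_0=0.
      \end{cases}
    \]
  \item[(c)] The ring $R$ is of class $\clG{r}$, except possibly when
    $r=2$ and the socle polynomial is $\chi^2+\chi^3$ or $2\chi^4$. In
    the first case the class is $\clB$, and in the second it is $\clG{2}$
    or $\clH{0,2}$.
  \end{enumerate}
  Conversely, let $\kk$ be an infinite field, and take integers as in
  Setup~\ref{stp:1} with $s\ge3$ and $w\ge2\eps+1$, and with $\eps=0$ if
  $s$ is odd. Every integer $r$ in the range in \textup{(a)} or
  \textup{(b)} is attained by a graded compressed $\kk$-algebra with
  these socle degrees.
\end{thm}

\begin{proof}
  The case $w\le0$ is \ref{golod}, so let $w\ge1$. By
  Propositions~\ref{prp:gr} and \ref{prp:local} we may assume that $R$ is
  graded. For odd $s$, parts (a) and (c) are Proposition~\ref{prp:odd}.

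  \smallskip\noindent\textit{Parts \textup{(b)} and \textup{(c)} for even
    $s$.} If $s_{n-1}<s$, then $p=0$, $q\le1$, and $r=r_J$. The claims
  then follow from Proposition~\ref{prp:even} and Lemma~\ref{lem:eps}.

  If $s_{n-1}=s$, then $f_0\ge\binom t2$. So $w\le4$, with equality only
  for $t=f_0=3$. For $\eps\ge1$, Lemma~\ref{lem:eps} gives
  $w\ge2\eps+1$, and it gives $r_J=0$ for every choice of $F_n$. Hence
  $r=0$ by \eqref{eq:even}. For $\eps=0$, Proposition~\ref{prp:even}
  gives $r\le1$, unless the socle polynomial is $2\chi^4$, and then it
  gives $r\le2$. The lower bound in (b) holds by the same proposition.
  As $p=0$, part (c) follows from \ref{classes}.

  \smallskip\noindent\textit{The converse for odd $s$.} For
  $0\le\beta\le w-1$, take $N=E$ and the word
  \begin{equation}\label{eq:oddword}
    (\tx\ty)^\beta\,\tx^{w-\beta}\,\tv^{f_0}\,\ty^{\gamma},
  \end{equation}
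  where $\gamma\in\{0,1\}$ makes the length odd. Exactly $\beta$ letters
  $\ty$ are not adjacent to a $\tv$. So $r=w+\beta$ by
  Lemma~\ref{lem:word}(a) and Proposition~\ref{prp:odd}.

  \smallskip\noindent\textit{The converse for even $s$.} Given $r\ge0$,
  set $j=s+3-r$. For a module of kind (II) and $0\le\nu\le\delta-1$
  consider the word
  \begin{equation}\label{eq:evenword}
    (\tu\ty)^\nu\,\tu^{\delta-\nu}\,\tx^{r}
    \qquad\text{with}\qquad j=3\delta-\nu .
  \end{equation}
  Its length $2t+1-2(\delta-\nu)$ is odd, and it is not $1$ because
  $t\ge3$. By Lemma~\ref{lem:word}(b) the word gives a ring with
  $r_J=r$. These words cover $2\delta+1\le j\le3\delta$. If $f_0=0$, then
  $\delta=\eps=f_2$, and that is the entire range in (b).

  Now let $f_0\ge1$. If $w=2\eps+1$, then the range is $\{0\}$ and any
  compressed ring will do. For $\eps=0$ one is provided by
  Proposition~\ref{prp:deform}. For $\eps\ge1$ use a module of kind (I)
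  and the word $(\tu\ty)^{\eps-1}\tu\,\tv^{f_0}$. It remains to attain
  every $r\ge0$ with
  \[
    f_0+2\eps+2\le j\le3f_2 .
  \]
  For $\delta\ge2$ the intervals $[2\delta+1,3\delta]$ leave no gaps, so
  the words \eqref{eq:evenword} cover
  \begin{equation}\label{eq:high}
    \max\{5,\,2f_0+2\eps+1\}\le j\le3f_2 .
  \end{equation}

  Let $\eps=0$. Proposition~\ref{prp:deform} attains $r$ for
  $f_0+2\le j\le f_1$ if $f_0\ge2$, and for $j=3,4$ if $f_0=1$. If
  $s_{n-1}=s$, then $f_1\ge t^2-1\ge s+3$, so nothing is left. Otherwise
  $r=r_J$, and \eqref{eq:high} covers the remaining values since
  $f_1\ge2f_0+1$.

  Let $\eps\ge1$. For $1\le c\le f_0$ take a module of kind (I) and the
  word
  \[
    (\tu\ty)^{\eps-1}\tu\;\tv^{f_0-c+1}(\tx\tv)^{c-1}\,\tx^{r+1}
    \qquad\text{with}\qquad j=f_0+2\eps+1+c .
  \]
  It has $r_J=r$ by Lemma~\ref{lem:word}(b). These words and
  \eqref{eq:high} cover all $j$. This suffices if $s_{n-1}<s$, and if
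  $s_{n-1}=s$, then the range in (b) is $\{0\}$.
\end{proof}

For type $2$ the theorem gives sharp thresholds. They replace the
sufficient conditions in \cite[Cor.~7.5]{CV}.

\begin{cor}\label{cor:type2}
  Let $s\ge4$ be even, let $s/2<s_1\le s$, and set $a=s_1-s/2$. Consider
  the compressed rings of embedding dimension $3$ with socle polynomial
  $\chi^{s_1}+\chi^s$.
  \begin{enumerate}
  \item[(a)] All of them are Golod if and only if $a(a+1)\ge2s+2$.
  \item[(b)] None of them is Golod if and only if $3(a+1)(a+2)<2s+6$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Such rings exist; see \cite[8.1]{CV}. The two inequalities say $w\le2$
  and $s+3-3f_2>0$, respectively.
\end{proof}

\begin{rmk}
  Under the hypotheses of \cite[Thm.~7.1]{CV} the ring $S/J$ can be taken
  to be compressed. For even $s$, Lemma~\ref{lem:even} then gives
  \[
    m-r_J=f_1-\rho\qquad\text{with}\qquad 0\le\rho\le f_0,\quad\rho\ne1 .
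  \]
  For $s_1<s$ this recovers the bounds on $m-r$ in parts (e) and (f) of
  that theorem, and it excludes the value $f_1-1$. It also accounts for
  the two unexplained patterns in \cite[8.4]{CV}. In both one has
  $f_1=8$, so $m-r_J\ne7$. Hence $r=m-7$ does not occur for the socle
  polynomials $\chi^6+\chi^8$ and $\chi^7+\chi^{10}$, and no ring with
  socle polynomial $2\chi^4$ and $m=7$ is Golod.

  Without the hypothesis on $S/J$ the range of $r$ is larger. For
  example, the rings in \cite[Thm.~7.1]{CV} with socle polynomial
  $\chi^4+\chi^6$ are never Golod, while by Corollary~\ref{cor:type2}
  there are compressed Golod rings with this socle polynomial.
\end{rmk}

\section{Generic behavior}
\label{sec:6}

\noindent
Let $\kk$ be infinite. Every graded artinian quotient of $S$ with socle
degrees $s_1,\dots,s_n$ has the form $R_F=S/\ann(F_1,\dots,F_n)$ for a
point $F$ in the affine space $\prod_lD_{s_l}$. For a general $F_n$, the
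module $SF_n$ contains $D_i$ for all $i\le s/2$, so generators of those
degrees are redundant. We may therefore assume $s<2s_1$. The case $n=1$
is that of Gorenstein rings.

\begin{thm}\label{thm:generic}
  Adopt Setup~\ref{stp:1} with $s<2s_1$. For all $F$ in a nonempty
  Zariski open set, the ring $R_F$ is of class $\clG{r}$ with
  \[
    r=\begin{cases}
      \max\{0,\frac{s+3}{2}-f_0\}&\text{if $s$ is odd,}\\
      s-1&\text{if $s$ is even and $f_0=1$,}\\
      \max\{0,s+3-f_1\}&\text{if $s$ is even and $f_0\ge2$,}
    \end{cases}
  \]
  apart from the following four exceptions.
  \[
    \begin{array}{c|cccc}
      \text{socle polynomial}&2\chi^2&3\chi^2&4\chi^2&\chi^2+\chi^3\\ \hline
      \text{generic class}&\clH{3,2}&\clT&\clH{1,0}&\clB
    \end{array}
  \]
  If $w\ge1$, then $R_F$ is compressed, with $m=w+f_1$ for odd $s$ and
  $m=\max\{s+3,f_1\}-f_0$ for even $s$. If $s\ge3$, then the same
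  conclusions hold for every local ring obtained by adding terms of lower
  degree to the $F_l$.
\end{thm}

\begin{proof}
  First let $w\le0$. As in \cite{Iar}, take $F_l$ to be the sum of the
  elements $P^{[s_l]}$ for $h(s_l-t)$ general points $P$. Then
  $S_{s_l-t}F_l$ is spanned by the corresponding elements $P^{[t]}$. There
  are at least $h(t)$ points in all, so $\sum_lS_{s_l-t}F_l=D_t$. This
  equality is an open condition on $F$. It means $I_t=0$, so $R_F$ is
  Golod by \ref{golod}, in agreement with the formula.

  Now let $w\ge1$. Let $\mathcal U$ be the open set where $R_F$ has the
  Hilbert function of a compressed ring and $J=\ann F_n$ has
  $J_{t-1}=0$. On $\mathcal U$ the sum $\sum_lS_{s_l-t}F_l$ is direct, so
  no $F_l$ is redundant and $R_F$ is compressed. The set $\mathcal U$
  contains points that define the rings from \eqref{eq:oddword} and
  Proposition~\ref{prp:deform}. On $\mathcal U$ the spaces $I_t$ form a
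  vector bundle, so the rank $\beta$ of the kernel of
  $S_1\otimes I_t\to S_{t+1}$ is upper semicontinuous.

  For odd $s$ the word \eqref{eq:oddword} provides a point with
  $\beta=0$. So $\beta=0$ on a nonempty open set, and
  Proposition~\ref{prp:odd} gives the class and $m$.

  For even $s$, Lemma~\ref{lem:even} gives
  $\beta\ge\max\{0,s+3-f_1\}$ on $\mathcal U$. Equality holds for the
  ring from Proposition~\ref{prp:deform} with $c=w$, and hence on a
  nonempty open set $\mathcal U'$. On $\mathcal U'$ the formula for $m$
  follows from Lemma~\ref{lem:even}.

  Assume $s\ge4$. If $f_0=1$, then $\rho=0$, so $r=r_J=\beta-1=s-1$ on
  $\mathcal U'$. Let $f_0\ge2$. Over $\mathcal U'$ the Koszul cycles of
  bidegrees $(1,t)$ and $(2,t+1)$ form vector bundles. The number $r_J$
  is the rank of the bilinear form on these bundles that is obtained by
  applying $F_n$ to the product, so $r_J$ is lower semicontinuous. The
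  ring from Proposition~\ref{prp:deform} has $r_J=\beta$. By
  \eqref{eq:even} it follows that $r=\beta$ on a nonempty open set. The
  class is $\clG{r}$ by Theorem~\ref{thm:main}(c), as $\beta=0$ for the
  socle polynomial $2\chi^4$.

  Assume $s=2$, so the socle polynomial is $n\chi^2$ and $w=6-n$. For
  $n=2,3$ one has $m=4$, and \ref{classes}(b) gives the class. For
  $n=4,5$ one has $\beta=0$, so $\A_1\A_2=0$ and
  $\A_1\A_1=\A_{1\,2}\A_{1\,2}$. For $n=5$ there is one quadric, so
  $p=0$. For $n=4$ the Koszul relation on the two quadrics is minimal, so
  $p=1$.

  Finally, let $R$ be the quotient of $\kk[\![x_1,x_2,x_3]\!]$ whose
  inverse system is generated by elements with top-degree forms $F_l$.
  The ring $R^\gr$ maps onto $R_F$. If $w\le0$, then $R$ is therefore
  Golod by \ref{golod}. If $w\ge1$, then reducing the inverse system
  modulo $D_{<t}$ gives
  \[
    \lgt R\le\lgt(S/\nn^t)+\sum_l\lgt(S/\nn^{a_l})=\lgt R_F .
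  \]
  So $R^\gr=R_F$, and Propositions~\ref{prp:gr} and \ref{prp:local}
  apply.
\end{proof}

\begin{rmk}
  For type $2$ and even $s\ge4$, the generic ring is Golod if and only
  if $a(a+2)\ge s+3$, that is, $s_1\ge\frac s2-1+\sqrt{s+4}$. This is the
  threshold predicted in \cite[8.5(d)]{CV}. It lies between the two
  thresholds in Corollary~\ref{cor:type2}.
\end{rmk}

\end{document}
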